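\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}\quad}
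\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Orthogonal decompositions of symplectic Lie algebras]{Dyadic obstructions to orthogonal decompositions of symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B20; Secondary 05B20, 11E39}
\keywords{Orthogonal decomposition, Winnie-the-Pooh conjecture, symplectic Lie algebra, mutually unbiased bases}

\begin{abstract}
The Lie algebra $\frsp_{2n}(\bC)$ is conjectured to be an orthogonal sum of Cartan subalgebras only when $n$ is a power of $2$. This is proved for all odd $n$ for the decompositions that are integral at one place over $2$, and for all $n$ not divisible by $8$ for the decompositions defined over $\bQ$. No symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

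The Jordan gradings described by Elduque \cite{Eld} split the exceptional simple Lie algebras on which they live into Cartan subalgebras that are pairwise orthogonal for the Killing form. Such splittings are called \emph{orthogonal decompositions}. They go back to Thompson \cite{Tho}, and they are known to exist for every simple complex Lie algebra, apart from $\frsl_n$ with $n$ not a prime power and $\frsp_{2n}$ with $n$ not a power of $2$ \cite{KKU,KT}. The \emph{Winnie-the-Pooh conjecture} asserts that there are none in these remaining cases. For the compact form of $\frsl_n$ it is the existence problem for complete systems of mutually unbiased bases \cite{BSTW}.

The published evidence is of two kinds.
\begin{enumerate}
\item There are results in small rank. Monomial decompositions are excluded for $\frsl_6$ \cite{KT} and for $\frsp_6$ \cite{Tor}. Computer-assisted proofs that $\bC^6$ has no four mutually unbiased bases have appeared recently \cite{OAI,CWT}. Dimension $10$ is open \cite{YLLD}.
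\item There are results in arbitrary rank which assume a large group. They concern decompositions with an irreducible automorphism group \cite{KT}, those coming from a nice error basis \cite{ACW}, and those coming from an abelian relative difference set \cite{BJS}.
\end{enumerate}

The purpose of this paper is to exclude infinitely many ranks of type $C$ with no assumption of symmetry. The assumptions will be arithmetic instead. They are natural in the setting of \cite{Tho,KT}, where the decompositions serve to construct integral lattices.

\medskip

Let $V$ be a complex symplectic space of dimension $2n$ and let
\[
\Gamma:\quad \frg=\frsp(V)=\frh_0\oplus\frh_1\oplus\cdots\oplus\frh_{2n}
\]
be an orthogonal decomposition. Each $\frh_k$ splits $V$ into $n$ orthogonal planes $V_a$, with $a$ running over a set $A_k$, which will be called a \emph{block}. It has a basis of coroots $h_a$, $a\in A_k$, attached to the long roots and unique up to sign. Here $h_a$ has eigenvalues $1,-1$ on $V_a$, and $E_a=h_a^2$ is the orthogonal projection onto $V_a$. For $a,b$ in different blocks, $\sqrt n\,E_a$ will be shown to restrict to an isometry $g_{ab}\colon V_b\to V_a$. The composites of these maps along the closed paths based at $a$ form a subgroup of $SL(V_a)$, the \emph{holonomy group} of $\Gamma$.

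A valuation ring $\calO$ of $\bC$ is \emph{dyadic} if $\frac12\notin\calO$. The decomposition $\Gamma$ is said to be \emph{integral over $\calO$} if every product $E_{a_1}\cdots E_{a_r}$ has its trace in $\calO$.

For a subfield $F$ of $\bC$, let $\bH_F$ be the algebra of Hamilton quaternions over $F$. Identify $M_n(\bH_F)\otimes_F\bC$ with $\End(V)$, so that the conjugate transpose becomes the symplectic adjoint. Then $\Gamma$ is said to be \emph{defined over $F$} if, after conjugation, all the elements $\sqrt{-1}\,h_a$ lie in $M_n(\bH_F)$.

The known decompositions for $n$ a power of $2$ are spanned by Kronecker products of Pauli matrices (see \cite{KT,Gow}). They are defined over $\bQ$ and have finite holonomy group.

\begin{maintheorem}
Let $\Gamma$ be an orthogonal decomposition of $\frsp_{2n}(\bC)$, where $n=2^\nu n_0$ and $n_0>1$ is odd. Let $F$ be a subfield of $\bC$ that can be embedded in $\bQ_2$.
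\begin{romanenumerate}
\item If $\nu=0$, then $\Gamma$ is not integral over any dyadic valuation ring.
\item If $\nu\le 2$, then $\Gamma$ is not defined over $F$.
\item If $\nu=3$ and $\Gamma$ is defined over $F$, then its holonomy group is infinite.
\item The conclusion of \textup{(iii)} also holds for every even $\nu$, provided $n$ exceeds a bound depending only on $\nu$.
\end{romanenumerate}
\end{maintheorem}

\begin{corollary*}
\textup{(a)} For odd $n>1$, no orthogonal decomposition of $\frsp_{2n}(\bC)$ has finite holonomy group, or is defined over a number field of odd degree, or has coroots $h_a$ that span a Lie ring over the algebraic integers.

\textup{(b)} If an orthogonal decomposition of $\frsp_{2n}(\bC)$ is defined over $\bQ$, then either $n\in\{1,2,4\}$, or $n$ is a multiple of $8$ and a sum of two squares. If its holonomy group is also finite, then either $n$ is a power of $2$, or $16$ divides $n$ and the odd part of $n$ is a square.
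\end{corollary*}

The first ranks left undecided by the two statements in (b) are $40$ and $144$. The conjecture itself is not proved here: nothing below shows that an arbitrary decomposition satisfies one of the arithmetic hypotheses.

\smallskip

Several ideas are borrowed. Part (i) was suggested by the theorem of Hughes \cite{Hug} that a projective plane of order $2n$, with $n>1$ odd, has no involution. The condition on sums of two squares is in the spirit of Bruck and Ryser \cite{BR}. Deducing integrality from a prime that does not split goes back to Turyn \cite{Tur}. Orthogonal Cartan subalgebras of $\frsl_n$ are studied through paths in a graph in \cite{BZ}. The configurations of lines behind the known examples are those of \cite{CCKS,Kan}.

\smallskip

Section \ref{se:planes} shows, with no arithmetic hypothesis, that $\Gamma$ extends to $\frsl(V)$. Part (i) is proved in Section \ref{se:odd}. Section \ref{se:Hurwitz} attaches a quaternionic lattice to $\Gamma$, and Section \ref{se:four} uses it to finish the proofs. Throughout, $J$ denotes a square matrix with all entries equal to $1$. In characteristic $2$, the matrix $J-I$ is its own inverse if its size is even.

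\section{The planes of an orthogonal decomposition}\label{se:planes}

Write $(u|v)$ for the symplectic form and $z^*$ for the adjoint of $z\in\End(V)$. The Killing form of $\frg$ is a multiple of the trace form. Hence the $h_a$ form an orthogonal basis of $\frg$, with $\tr(h_a^2)=2$.

\begin{proposition}\label{pr:planes}
For every self-adjoint $z\in\End(V)$,
\begin{equation}\label{eq:frame}
z+\tr(z)1=\frac12\sum_a\tr(zE_a)E_a .
\end{equation}
If $a$ and $b$ lie in different blocks, then
\begin{equation}\label{eq:unbiased}
\tr(E_aE_b)=\frac2n,\qquad E_bE_aE_b=\frac1nE_b .
\end{equation}
\end{proposition}

\begin{proof}
The orthogonal projection of $\End(V)$ onto $\frg$ is $z\mapsto\frac12(z-z^*)$. Therefore, in terms of matrix units,
\[
\sum_a h_azh_a=\sum_{r,s}(e_{rs}-e_{rs}^*)ze_{sr}=\tr(z)1+z^*.
\]
A self-adjoint operator on a symplectic plane is a scalar. So for $z=z^*$ one has $h_azh_a=E_azE_a=\frac12\tr(zE_a)E_a$, and \eqref{eq:frame} follows.

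The self-adjoint operators of trace zero form a space of dimension $(2n+1)(n-1)$. On this space, the map $\Pi_k\colon z\mapsto\frac12\sum_{a\in A_k}\tr(zE_a)E_a$ is a projection of rank $n-1$, and $\sum_k\Pi_k=1$ by \eqref{eq:frame}. By dimension count the sum of the images is direct, so $\Pi_k\Pi_l=0$ for $k\ne l$. Applying $\Pi_k$ to $E_b-\frac1n1$, with $b\notin A_k$, gives the first equality in \eqref{eq:unbiased}. The second follows because $E_bE_aE_b$ is a multiple of $E_b$.
\end{proof}

By \eqref{eq:unbiased}, $g_{ab}=\sqrt n\,E_a\vert_{V_b}$ is an isometry with inverse $g_{ba}$. For a closed path $a_1,\dots,a_r,a_1$ whose consecutive terms lie in different blocks,
\begin{equation}\label{eq:path}
E_{a_1}\cdots E_{a_r}\vert_{V_{a_1}}=n^{-r/2}g_{a_1a_2}\cdots g_{a_ra_1}.
\end{equation}

\begin{remark}
The operators of trace zero in the span of $\{E_a,h_a: a\in A_k\}$ form a Cartan subalgebra of $\frsl(V)$. Since $\tr(h_aE_b)=0$, \eqref{eq:unbiased} shows that these $2n+1$ subalgebras are pairwise orthogonal. Thus the conjecture for type $A$ implies the conjecture for type $C$.
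\end{remark}

\section{Odd rank}\label{se:odd}

This section proves part (i) of the Main Theorem:

\begin{theorem}\label{th:odd}
If $n>1$ is odd, then no orthogonal decomposition of $\frsp_{2n}(\bC)$ is integral over a dyadic valuation ring $\calO$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is integral over $\calO$. The residue field of $\calO$ is algebraically closed of characteristic $2$, and $\sqrt n$ is a unit. A bar will denote reduction modulo the maximal ideal.

\step1 An invariant lattice.

The holonomy group at a fixed index is generated by finitely many matrices $\gamma_1,\dots,\gamma_r$ of size $2$ and determinant $1$. All its traces lie in $\calO$, by \eqref{eq:path}. For such matrices,
\[
x^2=\tr(x)x-1,\qquad xy+yx=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y).
\]
So the $\calO$-span of the group is spanned by the products $\gamma_{i_1}\cdots\gamma_{i_s}$ with $i_1<\dots<i_s$. Being finitely generated, it leaves invariant a free $\calO$-submodule of rank $2$ of the plane. Transport gives lattices $L_a\subset V_a$ with $g_{ab}L_b=L_a$. After scaling the symplectic form, all of them are unimodular. The lattice $L=\sum_aL_a$ is invariant under every $E_a$, so $L=\bigoplus_{a\in A_k}L_a$ for each $k$. In particular $\bar L$ is a symplectic space of dimension $2n$.

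\step2 A Lagrangian subspace for all blocks but one.

Take primitive vectors $x_a,y_a\in L_a$ with $h_ax_a=x_a$ and $h_ay_a=-y_a$, and put $t_a=(x_a|y_a)$. The operator $p_a=\frac12(E_a+h_a)$ is $u\mapsto t_a^{-1}(u|y_a)x_a$. For $a,b$ in different blocks, \eqref{eq:unbiased} gives $\tr(p_ap_b)=\frac1{2n}$, that is,
\begin{equation}\label{eq:tatb}
(x_a|y_b)(x_b|y_a)=\frac{t_at_b}{2n}.
\end{equation}
Hence $t_at_b\in2\calO$. It follows that the indices with $t_a\notin\sqrt2\,\calO$ all lie in one block, say $A_0$.

For $a\notin A_0$ the vectors $\bar x_a$ and $\bar y_a$ are proportional, and multiplying $y_a$ by a unit makes them equal. Let $\theta_a$ be the square root of the residue of $t_a/\sqrt2$. Squaring is injective in the residue field, so \eqref{eq:tatb} gives $(\bar x_a|\bar x_b)=\theta_a\theta_b$ for $a,b$ in different blocks other than $A_0$.

For $k\ne0$, the vectors $\bar x_a$, $a\in A_k$, form a basis of a Lagrangian subspace $X_k$ of $\bar L$. Define a linear form $\vartheta_k$ on $X_k$ by $\vartheta_k(\bar x_a)=\theta_a$. Then
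\[
(x|y)=\vartheta_k(x)\vartheta_l(y)\qquad(x\in X_k,\ y\in X_l,\ k\ne l).
\]

\step3 These subspaces coincide.

The subspace $K=\ker\vartheta_1$ is isotropic, has dimension at least $n-1$, and is orthogonal to every $X_k$. So the form has rank at most $2$ on $K^\perp\supseteq\sum_{k\ne0}X_k$. If four of the forms $\vartheta_k$ were nonzero, this sum would contain four vectors with the invertible Gram matrix $J-I$. Hence $\vartheta_l=0$ for some $l\ne0$. Then $X_l$ is orthogonal to every $X_k$, and so all the $X_k$ are equal to a single Lagrangian subspace $X$. It is invariant under $\bar E_b$ for every $b\notin A_0$.

\step4 The contradiction.

Since $n>1$, there are $w,w'\in L$ whose residues are linearly independent vectors of $X$. The operator $z\colon u\mapsto(u|w)w'-(u|w')w$ is self-adjoint, with $\tr(zE_a)=-2(E_aw|w')$ and $\tr z=-2(w|w')$. Thus \eqref{eq:frame} reduces to
\[
\bar z=\sum_a(\bar E_a\bar w|\bar w')\bar E_a .
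\]
The terms with $a\notin A_0$ vanish by Step 3. So $\bar z$ is a linear combination of orthogonal idempotents. But $\bar z\ne0$ and $\bar z^2=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of the Corollary]
In each case $\Gamma$ is integral over some dyadic $\calO$. For finite holonomy this follows from \eqref{eq:path}.

A number field $F$ of odd degree has a place over $2$ of odd local degree, and $\bH_F$ remains a division algebra there. Let $\calO$ extend this place. The operator \eqref{eq:path} is an element of $E_{a_1}M_n(\bH_F)E_{a_1}\cong\bH_F$ whose norm is the unit $n^{-r}$. Hence its trace lies in $\calO$.

Finally, suppose that the $\calO$-span of the $h_a$ is closed under the bracket. As $h_a^3=h_a$, the associative $\calO$-algebra they generate is spanned by finitely many ordered monomials. Its elements are then integral over $\calO$, and so are their traces.
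\end{proof}

\section{A lattice over the Hurwitz order}\label{se:Hurwitz}

From now on $\Gamma$ is defined over a field $F$ that embeds in $\bQ_2$, and $2^\nu$ is the exact power of $2$ dividing $n$. Then $\bH_F$ is a division algebra. Denote its norm by $N$ and its standard generators by $\qi,\qj$. Let $(x,y)$ be the hermitian form on the right vector space $\bH_F^n$, linear in $y$.

\begin{lemma}\label{le:vectors}
The integer $n$ is a sum of two squares in $F$. There are vectors $x_a$ spanning the images of the $E_a$, all with the same value $s=(x_a,x_a)\neq0$, such that for $a,b$ in different blocks
\begin{equation}\label{eq:qab}
(x_a,x_b)=\alpha+\qj\beta,\qquad \alpha,\beta\in F(\qi),\qquad N\alpha=N\beta=\frac{s^2}{2n}.
\end{equation}
\end{lemma}

\begin{proof}
The image of $E_a$ is a nondegenerate line, on which $\sqrt{-1}\,h_a$ acts with square $-1$. By the Skolem--Noether theorem it has a generator $x_a$ that is sent to $x_a\qi$. Put $s_a=(x_a,x_a)$ and $q=(x_a,x_b)=\alpha+\qj\beta$. The equality $\tr(E_aE_b)=2/n$ says that $Nq=s_as_b/n$. The equality $\tr(h_ah_b)=0$ says that $\qi q\qi\bar q$ has trace zero, that is, $N\alpha=N\beta$. So $s_as_b/2n$ is a norm from $F(\qi)$. Using three blocks, we see that $2n$, and hence $n$, is such a norm, and that all the $s_a$ agree modulo norms. Multiplying the $x_a$ by elements of $F(\qi)^\times$ makes the $s_a$ equal.
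\end{proof}

Now extend scalars to $\bQ_2$. Let $\calH$ be the maximal order of $\bH_{\bQ_2}$, let $\pi=1+\qi$, and let $w$ be the valuation with $w(\pi)=1$, so that $w(2)=2$. The residue of $c\in\calH$ in $\calH/\pi\calH=\bF_4$ will be written $[c]$. Both the standard involution and conjugation by $\pi$ induce the nontrivial automorphism of $\bF_4$, which is also denoted by a bar.

Let $e\in\{0,1\}$ have the parity of $\nu$, and scale the hermitian form so that $w(s)=\nu+e$. Then $w\bigl((x_a,x_b)\bigr)=e$ for $a,b$ in different blocks. Put
\[
L=\sum_ax_a\calH,\qquad L_k=\bigoplus_{a\in A_k}x_a\calH,\qquad W=L/L\pi .
\]
The space $W$ has dimension $n$ over $\bF_4$. It carries the form $\langle x,y\rangle=[\pi^{-e}(x,y)]$, which is hermitian if $e=0$, and bilinear and alternating if $e=1$.

\begin{proposition}\label{pr:lattice}\leavevmode
\begin{romanenumerate}
\item The form on $W$ is nondegenerate. All the vectors $x_a$, $a\in A_k$, have the same nonzero image $v_k$ in $W$. For $k\ne l$, the scalar $\varphi_{kl}=\langle v_k,v_l\rangle$ lies in $\bF_4\setminus\bF_2$.
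\item Let $\pi^{\mu_1},\dots,\pi^{\mu_n}$ be the elementary divisors of $L_k$ in $L$. The multiset of the $\mu_i$ is invariant under $\mu\mapsto\nu-\mu$, and exactly one $\mu_i$ is $0$.
\end{romanenumerate}
In particular, $\nu=0$ forces $n=1$, and $\nu=1$ forces $n=2$.
\end{proposition}

\begin{proof}
For $a,b$ in different blocks, \eqref{eq:qab} gives $\pi^{-e}(x_a,x_b)=\alpha'+\qj\beta'$, where $N\alpha'=N\beta'$ is half of a unit. So $\alpha'=\frac12(1-\qi)(r+r'\qi)$ with $r,r'\in\bZ_2$ and $r+r'$ odd. Hence $\pi^{-e}(x_a,x_b)$ has odd trace, which means that $\langle x_a,x_b\rangle\notin\bF_2$.

Consider the alternating form $B=\Tr_{\bF_4/\bF_2}\langle\ ,\ \rangle$ on $W$, a space of dimension $2n$ over $\bF_2$. It takes the value $1$ on any two vectors $x_a,x_b$ from different blocks. Choose one vector in each block other than $A_k$. These $2n$ vectors have Gram matrix $J-I$, so they form an $\bF_2$-basis of $W$, and $B$ is nondegenerate. All the $x_a$, $a\in A_k$, pair to $1$ with each vector of this basis. This proves (i).

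For a lattice $M$, write $M^\sharp=\{y:(M,y)\subseteq\pi^e\calH\}$. By (i), $L^\sharp=L$, so the exponents of $L_k^\sharp$ relative to $L$ are the $-\mu_i$. On the other hand $L_k^\sharp=L_k\pi^{-\nu}$, so these exponents are the $\mu_i-\nu$. The number of $\mu_i$ equal to $0$ is the dimension of the image of $L_k$ in $W$, which is $1$. This proves (ii). It follows that $0\le\mu_i\le\nu$, and that each of the two extreme values is taken exactly once. The last assertion follows.
\end{proof}

Assume from now on that $\nu\ge2$. Let $X_k$ be the image of $L\cap L_k\pi^{-1}$ in $W$. Its dimension is the number of $\mu_i\le1$, so
\begin{equation}\label{eq:dimX}
\dim X_k=n-1\quad\text{if }\nu=2,\qquad \dim X_k=n/2\quad\text{if }\nu=3 .
\end{equation}
Since $w(s)=\nu+e$, the space $X_k$ is orthogonal to $v_k$, and it is totally isotropic if $\nu\ge3$.

Fix a base index $o\in A_k$. Then $X_k$ is spanned by $v_k$ and the images of the vectors $u_a=(x_a-x_o)\pi^{-1}\in L$, $a\in A_k$. Let $U_k$ be the $\bF_2$-span of the classes of the $u_a$ in $X_k/v_k\bF_4$. For $l\ne k$, the subspace $X_k^l=X_k\cap v_l^\perp$ maps isomorphically onto $X_k/v_k\bF_4$. Let $U_k^l\subseteq X_k^l$ and $u_a^l\in U_k^l$ correspond to $U_k$ and $u_a$.

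The next lemma says that the pairing between two blocks is, to first order, a scalar times a matrix over $\bF_2$.

\begin{lemma}\label{le:real}
Let $k\ne l$, let $o$ and $o'$ be the base indices of $A_k$ and $A_l$, and put $q=(x_o,x_{o'})$. There are elements $\lambda_a\in1+\pi\calH$ of norm $1$, for $a\in A_k\cup A_l$, such that
\[
(x_a\lambda_a,x_b\lambda_b)=q(1+2c_{ab})\qquad(a\in A_k,\ b\in A_l),
\]
where $c_{ab}\in\calH$, $[c_{ab}]\in\bF_2$ and $c_{ob}=c_{ao'}=0$. Moreover,
\[
\langle u_a^l,u_b^k\rangle=\bar\varphi_{kl}[c_{ab}],\qquad\text{so that}\qquad\langle U_k^l,U_l^k\rangle\subseteq\bar\varphi_{kl}\bF_2 .
\]
If the holonomy group is finite, then $H_{kl}=(1+2c_{ab})$ is a Hadamard matrix with entries $\pm1$.
\end{lemma}

\begin{proof}
Define the $\lambda$'s by $(x_a\lambda_a,x_{o'})=q=(x_o,x_b\lambda_b)$. They have norm $1$, and they are congruent to $1$ modulo $\pi$ by Proposition \ref{pr:lattice}(i). The vector $u_a'=(x_a\lambda_a-x_o)\pi^{-1}$ lies in $L$, is orthogonal to $x_{o'}$, and differs from $u_a$ by an element of $x_a\calH$. So its image in $W$ is $u_a^l$. Define $u_b'$ in the same way.

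Write $(x_a\lambda_a,x_b\lambda_b)=q\gamma$, where $N\gamma=1$. Then
\[
\bar\pi(u_a',u_b')\pi=q(\gamma-1).
\]
The left side has valuation at least $e+2$, so $\gamma=1+2c$ with $c\in\calH$. From $N\gamma=1$ we get $c+\bar c=-2Nc$, whence $[c]\in\bF_2$. As $2\bar\pi^{-1}=\pi$, we also get $\pi^{-e}(u_a',u_b')=\pi(\pi^{-e}qc)\pi^{-1}$, whose residue is $\bar\varphi_{kl}[c]$.

Explicitly, $\gamma=(x_a,x_{o'})^{-1}(x_a,x_b)(x_o,x_b)^{-1}(x_o,x_{o'})$, and this represents $g_{o'a}g_{ab}g_{bo}g_{oo'}$. If the holonomy group is finite, then $\gamma$ is a root of unity of degree at most $2$ over $\bQ_2$, so its trace is $0$, $\pm1$ or $\pm2$. But this trace is $2-4Nc$. Therefore $\gamma=\pm1$. The rows of $H_{kl}$ are orthogonal because both blocks give orthogonal bases.
\end{proof}

\section{Ranks divisible by $4$}\label{se:four}

The notation of Section \ref{se:Hurwitz} is kept. An \emph{$\bF_2$-form} of a vector space over $\bF_4$ is the $\bF_2$-span of a basis. If $U$ is an $\bF_2$-form and $c\in\bF_4\setminus\bF_2$, then $U\cap Uc=0$.

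Together with Proposition \ref{pr:lattice}, the first theorem gives part (ii) of the Main Theorem.

\begin{theorem}\label{th:two}
If $\nu=2$, then $n=4$.
\end{theorem}

\begin{proof}
Here $e=0$ and $X_k=v_k^\perp$, so $X_k^l=X_l^k=\{v_k,v_l\}^\perp$. This is a nondegenerate hermitian space of dimension $n-2$.

For $a,a'\in A_k\setminus\{o\}$, the product $(u_a,u_{a'})$ equals $s$ or $s/2$, both of which lie in $\bZ_2$. Hence the form takes values in $\bF_2$ on $U_k^l$. A basis of $X_k^l$ chosen inside $U_k^l$ has an invertible Gram matrix over $\bF_2$. Therefore $U_k^l$ is an $\bF_2$-form, and it consists of all the vectors of $X_k^l$ whose products with $U_k^l$ lie in $\bF_2$. By Lemma \ref{le:real},
\begin{equation}\label{eq:transport}
U_l^k\varphi_{kl}=U_k^l .
\end{equation}

Suppose that $n>4$, and take three different blocks $k,l,m$. Put $Y_k=U_k^l\cap v_m^\perp=U_k^m\cap v_l^\perp$, and define $Y_l$ and $Y_m$ likewise. The dimension of $Y_k$ over $\bF_2$ is at least $n-4>0$. Applying \eqref{eq:transport} three times gives $Y_k=Y_k\varphi_{kl}\varphi_{lm}\varphi_{mk}$, so $\varphi_{kl}\varphi_{lm}\varphi_{mk}=1$. The three factors are primitive cube roots of unity, so they are equal. In particular $\varphi_{km}=\bar\varphi_{mk}\ne\varphi_{kl}$.

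Thus, for fixed $k$, the $2n$ scalars $\varphi_{kl}$ are all different. But only two values are available.
\end{proof}

Part (iii) is the following result.

\begin{theorem}\label{th:three}
If $\nu=3$ and the holonomy group is finite, then $n=8$.
\end{theorem}

\begin{proof}
Suppose that $n\ge24$. The form on $W$ is alternating, and the $X_k$ are Lagrangian by \eqref{eq:dimX}. Put $\psi_{kl}=\psi_{lk}=\bar\varphi_{kl}$.

\step1 Two blocks.

Since $H_{kl}^{-1}=\frac1nH_{kl}^t$, the exponents of the elementary divisors of $H_{kl}$ over $\bZ_2$ are symmetric under $\mu\mapsto3-\mu$. Row and column operations turn $H_{kl}$ into $(1)\oplus2C$, where $C=(c_{ab})_{a\ne o,\,b\ne o'}$. So the exponent $0$ occurs once, and $C$ has rank $n/2-1$ modulo $2$.

By Lemma \ref{le:real}, the pairing between $X_k^l$ and $X_l^k$ is then perfect. It follows that $W=X_k\oplus X_l$, that $U_k^l$ is an $\bF_2$-form of $X_k^l$, and that
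\begin{equation}\label{eq:dual}
U_k^l=\{y\in X_k^l:\langle y,U_l^k\rangle\subseteq\psi_{kl}\bF_2\}.
\end{equation}
Let $\pr_k^l$ be the projection of $W$ onto $X_k$ along $X_l$.

\step2 Three blocks. We claim that
\begin{equation}\label{eq:rule}
\pr_k^l\bigl(U_m^k\cap v_l^\perp\bigr)\subseteq\psi_{ml}\psi_{kl}^{-1}U_k^l .
\end{equation}

Take $u\in U_m^k\cap v_l^\perp=U_m^l\cap v_k^\perp$ and put $y=\pr_k^l(u)$. The vectors $y$ and $u$ have the same products with $X_l$, so $y\in X_k^l$. Any $z\in U_l^k$ differs from some $z'\in U_l^m$ by a multiple of $v_l$. Hence $\langle y,z\rangle=\langle u,z'\rangle\in\psi_{ml}\bF_2$, and \eqref{eq:dual} gives the claim.

\step3 Four blocks.

Let $k,l,m,p$ be different. The dimension of $U_p^k$ over $\bF_2$ is $n/2-1>6$. So there is $0\ne u\in U_p^k$ such that $u$ is orthogonal to $v_l$ and $v_m$, and $z=\pr_l^k(u)$ is orthogonal to $v_m$. Put
\[
y_1=\pr_k^l(u),\qquad y_2=\pr_k^m(u),\qquad y_3=\pr_k^m(z).
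\]
Then $y_2=y_1+y_3$. By \eqref{eq:rule}, $z\in\psi_{pk}\psi_{kl}^{-1}U_l^k$, and
\[
y_1\in\frac{\psi_{pl}}{\psi_{kl}}U_k^l,\qquad
y_2\in\frac{\psi_{pm}}{\psi_{km}}U_k^m,\qquad
y_3\in\frac{\psi_{pk}\psi_{lm}}{\psi_{kl}\psi_{km}}U_k^m .
\]
The four Lagrangian subspaces are pairwise complementary, so the $y_i$ are nonzero. They remain nonzero modulo $v_k$, since they lie in $X_k^l$ or $X_k^m$. As $U_k$ is an $\bF_2$-form, we conclude that if two of the scalars
\[
\psi_{pl}\psi_{km},\qquad\psi_{pm}\psi_{kl},\qquad\psi_{pk}\psi_{lm}
\]
are equal, then all three are equal.

\step4 The contradiction.

Colour the edge $lm$ of the complete graph on $\{1,\dots,2n\}$ with $\psi_{lm}\psi_{0l}^{-1}\psi_{0m}^{-1}\in\bF_4^\times$. By Step 3 with $k=0$, a triangle with two edges of the same colour is monochromatic. There are only three colours, so some triangle is monochromatic, of colour $c$ say.

Consider the three edges from another vertex to this triangle. If none had colour $c$, two of them would share a different colour, which is impossible. So one of them has colour $c$, and hence all three do. It follows that every edge has colour $c$. The Gram matrix of $v_1,\dots,v_{2n}$ is therefore obtained from $J-I$ by scaling rows and columns, and it is invertible. But $\dim W=n$.
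\end{proof}

Part (iv) comes from applying the same comparison between $\bF_2$ and $\bF_4$ at a deeper elementary divisor.

\begin{theorem}\label{th:even}
For each even $\nu\geq2$, only finitely many $n$ with exact $2$-part $2^\nu$ admit a decomposition that is defined over a field embeddable in $\bQ_2$ and has finite holonomy group.
\end{theorem}

\begin{proof}
Define constants depending only on $\nu$ by
\[
\varepsilon_\nu=1,\qquad t_r=\lceil5/\varepsilon_r\rceil,\qquad\varepsilon_{r-1}=\frac{\varepsilon_r}{10\,t_r}\qquad(r=\nu,\dots,1),
\]
and assume that $n>1/\varepsilon_0$.

\step1 A choice of blocks.

Let $\rho_r(k,l)$ be the number of elementary divisors of $H_{kl}$ over $\bZ_2$ that are not divisible by $2^{r+1}$. It is symmetric in $k$ and $l$, with $\rho_0=1$ and $\rho_\nu=n$. Let $r(k,l)\ge1$ be the least $r$ with $\rho_r(k,l)\ge\varepsilon_rn$.

Colour each pair $k<l$ with $\bigl(r(k,l),\varphi_{kl}\bigr)$. If $n$ is large in terms of $\nu$, Ramsey's theorem gives a colour $(r,\varphi)$ and blocks
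\[
k_1<l_1<k_2<l_2<\dots<k_t<l_t,\qquad t=t_r,
\]
all of whose pairs have this colour. Since $e=0$, the form on $W$ is hermitian. Hence $\varphi_{k_il_j}$ equals $\varphi$ for $i\le j$, and $\bar\varphi$ for $i>j$.

\step2 A choice of columns.

Fix $l=l_j$ and let $k=k_i$. By Lemma \ref{le:real}, the matrix $G_{kl}=\bigl((x_a,x_b)\bigr)_{a\in A_k,\,b\in A_l}$ equals $DqH_{kl}D'$, where $D$ and $D'$ are diagonal and congruent to $I$ modulo $\pi$. Write $D'=I+\pi\sum_{h=1}^4b_hD_h$, where the $b_h$ form a $\bZ_2$-basis of $\calH$ and the $D_h$ have entries in $\bZ_2$.

There is a linear map $P$ on $\bZ_2^n$, of rank $\rho_{r-1}(k,l)<\varepsilon_{r-1}n$, whose kernel is sent into $2^r\bZ_2^n$ by $H_{kl}$. Let $C_l$ be the set of $c\in\bZ_2^n$ such that $Pc=0$ and $PD_hc=0$ for all $h$, and for all the $t$ choices of $k$. It is a direct summand of corank at most $5t\varepsilon_{r-1}n=\varepsilon_rn/2$. For $c\in C_l$, the vector $2^{-r}G_{kl}c$ is integral, and
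\begin{equation}\label{eq:blocks}
[2^{-r}G_{kl}c]=\varphi_{kl}R_{kl}c,
\end{equation}
where $R_{kl}\colon C_l\to\bF_2^n$ is the reduction of $2^{-r}H_{kl}$. The image of $H_{kl}$ modulo $2^{r+1}$ needs $\rho_r(k,l)\ge\varepsilon_rn$ generators. Hence $R_{kl}$ has rank at least $\varepsilon_rn/2$.

\step3 The contradiction.

Choose a basis of each $C_{l_j}$ and form the block matrix whose $(i,j)$ block is $2^{-r}G_{k_il_j}$ restricted to $C_{l_j}$. Its entries are inner products of vectors of an $n$-dimensional space, so its rank is at most $n$. The same holds for its reduction $M$ over $\bF_4$. So $\varphi M+\bar\varphi\bar M$ has rank at most $2n$.

By \eqref{eq:blocks}, this last matrix has $(i,j)$ block $R_{k_il_j}$ for $i\le j$, and $0$ for $i>j$. Its rank is therefore at least $t\varepsilon_rn/2\ge5n/2$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Corollary]
The first statement follows from part (ii) of the Main Theorem and Lemma \ref{le:vectors}.

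Suppose that the holonomy group is finite. Take $a\in A_0$ and $b\in A_1$. Since $\sum_{c\in A_2}\tr(E_aE_bE_c)=2/n$, one of these rational numbers, say $x$, is nonzero. By \eqref{eq:path}, $n^{3/2}x=\zeta+\zeta^{-1}$ for a root of unity $\zeta$. Hence $n^3x^2$ is a rational algebraic integer in the interval $(0,4]$. So $n$ is a square multiplied by $1$, $2$ or $3$, and the last case is excluded because $n$ is a sum of two squares. Parts (ii) and (iii) of the Main Theorem finish the proof.
\end{proof}

\begin{remark}
Theorem \ref{th:even} uses that $\varphi_{lk}\ne\varphi_{kl}$. For odd $\nu$ these scalars are equal, and the cases with $\nu\ge5$ odd remain open even for finite holonomy.
\end{remark}

\end{document}
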